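\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\odd}{\mathrm{odd}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tphi}{\tilde{\varphi}}

\begin{document}

\title[Ribet's isogeny for $J_0(65)$: a short proof]{The odd part of Ribet's isogeny for $J_0(65)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

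\begin{abstract}
Let $J^{65}$ denote the Jacobian of the Shimura curve of discriminant $65$. Klosin and Papikian proved that some isogeny $J_0(65)\to J^{65}$ over $\Q$ has the cuspidal subgroup of order $7$ as the odd part of its kernel. We give a short proof, by counting the points of the kernel that lie in the tori uniformizing $J_0(65)$ at $5$ and at $13$. The only input taken from machine-computed tables is the characteristic polynomial of $T_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N>1$ be a square-free integer with an even number of prime factors. Let $X^N$ be the Shimura curve of discriminant $N$ and $J^N$ its Jacobian. By a theorem of Ribet \cite{RibetIsogeny}, the new quotient of $J_0(N)$ is isogenous to $J^N$ over $\Q$. An isogeny $J_0(N)^\new\to J^N$ over $\Q$ is called a \emph{Ribet isogeny}. The theorem is proved by comparing Tate modules, and it does not exhibit a kernel.

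For $N=pq$ with $p\in\{2,3,5,7,13\}$, Ogg \cite{Ogg} compared the component groups of the two Jacobians and was led to predict that a specific group of cuspidal divisor classes occurs as a kernel. In dimension $1$ this can be checked from tables of elliptic curves. Gonz\'alez and Rotger \cite{GoRo} confirmed it in dimension $2$, and Gonz\'alez and Molina \cite{GM} in dimension $3$, by computing period lattices. For some large levels the prediction fails \cite{KP20}.

This note concerns $N=65$. Here $J:=J_0(65)$ has dimension $5$ and equals its new quotient, and the predicted kernel has order $7$. Put $J':=J^{65}$ and $G_\Q:=\Gal(\overline{\Q}/\Q)$, and let $\cC\subset J(\Q)$ be the cuspidal divisor group. For a torsion abelian group $H$, we write $H_\ell$ for its $\ell$-primary part and $H_\odd$ for the subgroup of elements of odd order. Our goal is a simpler proof of the following result of Klosin and Papikian \cite[Thm.~1.1]{KP18}.

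\begin{thm}\label{thmIntro}
The group $\cC_7$ has order $7$, and $\ker(\pi)_\odd=\cC_7$ for some Ribet isogeny $\pi:J\to J'$.
\end{thm}

The proof in \cite{KP18} first classifies the possible kernels and then uses component groups to select one. The classification is the laborious part. It involves the integral Hecke algebra, the index of the Eisenstein ideal, the Shimura subgroup, the abelian fields cut out by hypothetical submodules of $J[\fm^2]$, and point counts on $J$ over several finite fields, the largest being $\F_{937}$. A second proof \cite{KP20} treats the $\ell$-primary parts for $\ell\geq 5$. It rests on a theorem of Helm \cite{Helm}, a computation of character groups, and the deformation theory of reducible Galois representations. The inclusion $\cC_7\subset\ker(\pi)$ also follows from work of Yoo \cite{Yoo}.

We use none of these results, because the classification can be skipped. Choose $\pi$ so that $H=\ker(\pi)_\odd$ is as small as possible. Then $H$ has at most one simple Hecke submodule of each residue characteristic. For $p=5,13$, let $h_p$ be the number of points of $H$ that are toric at $p$, in the sense of Section \ref{sNM}. The orders of the component groups give
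\[
\#H=7h_5^2,\qquad h_{13}=7h_5.
\]
A prime factor of $h_5$ would therefore produce a simple submodule of $H$ that is toric at both $5$ and $13$. The reduction of the cusps rules this out, so $\#H=7$.

Comparing component groups is Ogg's idea, and shrinking the kernel by generators of principal maximal ideals comes from \cite{KP18}. The lemmas of Sections \ref{sNM} and \ref{sHA} are versions of known arguments, which we credit and prove as we go. What we add is Proposition \ref{propTrans} and the count that it makes possible. As in \cite{KP18}, the group $\ker(\pi)_2$ is left undetermined, apart from being supported on an Eisenstein maximal ideal (Remark \ref{remTwo}).

\section{N\'eron models}\label{sNM}

Let $K$ be a finite unramified extension of $\Q_p$. Let $A$ be an abelian variety of dimension $g$ over $K$ with split toric reduction, and let $\Phi_A$ be the component group of its N\'eron model. We recall the basic facts of $p$-adic uniformization; see \cite[\S1]{BL}, \cite[Ch.~III, \S8]{FC}, and the summary in \cite[\S3]{PR}.

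\begin{itemize}
\item There are a split torus $T_A$ of dimension $g$ over $K$, a subgroup $\Lambda_A\cong\Z^g$ of $T_A(K)$, and a Galois-equivariant isomorphism $T_A(\overline{K})/\Lambda_A\cong A(\overline{K})$.
\item A $K$-homomorphism $\varphi:A\to B$ between two such varieties lifts uniquely to a homomorphism $\tphi:T_A\to T_B$, and $\tphi(\Lambda_A)\subset\Lambda_B$.
\item Let $Y_A=\Hom(\mathbb{G}_m,T_A)$, and let $v:T_A(K)=Y_A\otimes K^\times\to Y_A$ be given by the valuation. Then $v$ is injective on $\Lambda_A$, we have $\Phi_A\cong Y_A/v(\Lambda_A)$, and $v$ induces the specialization map $A(K)=T_A(K)/\Lambda_A\to\Phi_A$.
\end{itemize}
In particular, for every prime $\ell$, including $\ell=p$, there is an exact sequence of $\Gal(\overline{K}/K)$-modules
\begin{equation}\label{eqTors}
0\to\mu_\ell^{\,g}\to A[\ell]\to(\Z/\ell\Z)^g\to 0.
\end{equation}

As $\Lambda_A$ is torsion-free, the torsion subgroup of $T_A(\overline{K})$ embeds in $A(\overline{K})$. We denote its image by $A^t$ and call the points of $A^t$ \emph{toric}. Every $K$-endomorphism of $A$ lifts to $T_A$, and so preserves $A^t$.

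\begin{lem}\label{lemToric}
A torsion point of $A(K)$ is toric if and only if its image in $\Phi_A$ is zero.
\end{lem}
\begin{proof}
A toric point of $A(K)$ has a unique torsion lift to $T_A(\overline{K})$. This lift is Galois-invariant, so it lies in $T_A(K)$, and $v$ kills it. Conversely, a point with zero image in $\Phi_A$ lifts to $\ker(v)$. Since $\ker(v)$ embeds in $A(K)$, the lift is torsion if the point is.
\end{proof}

The next formula is of a familiar kind; compare \cite[Thm.~4.3]{PapikianJL} and \cite[\S2]{KP18}. Similar counts are used in \cite{BK} and \cite{Calegari} to exclude semistable abelian varieties with few bad primes.

\begin{lem}\label{lemCount}
If $\varphi:A\to B$ is a $K$-isogeny of abelian varieties with split toric reduction, then
\[
\#\ker(\varphi)\cdot\#\Phi_B=\bigl(\#(\ker(\varphi)\cap A^t)\bigr)^2\cdot\#\Phi_A.
\]
\end{lem}
\begin{proof}
The lift $\tphi$ is an isogeny of tori, of degree $t=[Y_B:\tphi(Y_A)]$. Put $e=[\Lambda_B:\tphi(\Lambda_A)]$. The snake lemma gives an exact sequence
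\[
0\to\ker(\tphi)\to\ker(\varphi)\to\Lambda_B/\tphi(\Lambda_A)\to 0,
\]
so $\#\ker(\varphi)=te$. A torsion point of $T_A$ that $\tphi$ maps into the torsion-free group $\Lambda_B$ lies in $\ker(\tphi)$. Hence $\ker(\varphi)\cap A^t$ is the image of $\ker(\tphi)$, and has order $t$. Now compute the index of $\tphi(v(\Lambda_A))=v(\tphi(\Lambda_A))$ in $Y_B$, once through $v(\Lambda_B)$ and once through $\tphi(Y_A)$. The result is $e\cdot\#\Phi_B=t\cdot\#\Phi_A$, and it remains to multiply by $t$.
\end{proof}

\section{Hecke algebra}\label{sHA}

We need only the Hecke operator $T_2\in\End_\Q(J)$. The five newforms spanning $S_2(\Gamma_0(65))$ have $T_2$-eigenvalues $-1$, $-1\pm\sqrt2$, $\pm\sqrt3$; see \cite[space 65.2.a]{LMFDB}. Thus $T_2$ has characteristic polynomial
\[
P(x)=(x+1)(x^2+2x-1)(x^2-3).
\]
The pairwise resultants of the three factors are $-2$, $-2$, $-8$. By the Chinese remainder theorem,
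\[
R:=\Z[\tfrac12][T_2]\cong\Z[\tfrac12][x]/(P)\cong\Z[\tfrac12]\times\Z[\tfrac12,\sqrt2]\times\Z[\tfrac12,\sqrt3],
\]
which is a product of principal ideal domains. The ring $R$ acts on the group $J_\odd$ of points of odd order in $J(\overline{\Q})$, and this action commutes with that of $G_\Q$. For a maximal ideal $\fm\lhd R$, let $J[\fm]$ be the subgroup of $J_\odd$ killed by $\fm$.

\begin{lem}\label{lemPrincipal}
Let $\fm\lhd R$ be maximal. Then $J[\fm]=\ker(\eta)_\odd$ for an isogeny $\eta\in\Z[T_2]$ of $J$, and $\dim_{R/\fm}J[\fm]=2$.
\end{lem}
\begin{proof}
Multiplying a generator of $\fm$ by a power of $2$, we obtain a generator $\eta\in\Z[T_2]$. Since $R/\fm$ is finite, $\eta$ is invertible in $R\otimes\Q$, so it is an isogeny. Clearly $\ker(\eta)_\odd=J[\fm]$.

The $R$-module $L=H_1(J(\mathbb{C}),\Z[\frac12])$ has no $\Z$-torsion, and $T_2$ acts on it with characteristic polynomial $P^2$. So its component over each of the three factors of $R$ is free of rank $2$, that is, $L\cong R^2$. As $J_\odd\cong(L\otimes\Q)/L$, we get $J[\fm]\cong\eta^{-1}L/L\cong(R/\fm)^2$.
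\end{proof}

Since $J$ has good reduction at $2$, the module $J_\odd$ is unramified at $2$ and embeds in $J(\overline{\F}_2)$. Let $F\in G_\Q$ be a Frobenius element at $2$. The Eichler--Shimura relation gives
\begin{equation}\label{eqES}
T_2=F+2F^{-1}\ \text{ on }J_\odd,\qquad \#J(\F_2)=P(3)=2^4\cdot3\cdot7.
\end{equation}
In particular, every $G_\Q$-stable subgroup of $J_\odd$ is an $R$-module. Also $R/(T_2-3)\cong\Z[\frac12]/(P(3))\cong\Z/21\Z$. Hence exactly two maximal ideals contain $T_2-3$, namely
\[
\fm_3:=(3,\,T_2-3),\qquad \fm_7:=(7,\,T_2-3),
\]
and their residue fields are $\F_3$ and $\F_7$.

The proof of the next lemma is Serre's argument for semistable elliptic curves \cite[\S5.4]{Serre}; see also \cite{RibetImages}.

\begin{lem}\label{lemLine}
Let $\fm\lhd R$ be maximal. If $J[\fm]$ contains a $G_\Q$-stable line over $R/\fm$, then $\fm=\fm_3$ or $\fm=\fm_7$.
\end{lem}
\begin{proof}
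Let $\ell$ be the characteristic of $R/\fm$, let $\omega$ be the mod $\ell$ cyclotomic character, and let $\chi:G_\Q\to(R/\fm)^\times$ give the action on the line. The reduction of $J$ is toric at $5$ and $13$ (see Proposition \ref{propRed}) and good elsewhere. By \eqref{eqTors}, inertia at every prime other than $\ell$ acts unipotently on $J[\ell]$, so $\chi$ is unramified outside $\ell$. The order of $\chi$ is prime to $\ell$, so by the Kronecker--Weber theorem $\chi$ is a power of $\omega$.

We claim that $\chi$ agrees with $1$ or $\omega$ on inertia at $\ell$. For $\ell\mid65$ this follows from \eqref{eqTors}. For $\ell\nmid 65$, take a subgroup of order $\ell$ of the line. It is $G_\Q$-stable, because $\chi$ has values in $\F_\ell^\times$. Its closure in the N\'eron model is a finite flat group scheme of order $\ell$ over $\Z_\ell$. By \cite{TO}, such a group scheme is \'etale or dual to an \'etale one, which proves the claim.

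As $\Q(\mu_\ell)$ is totally ramified at $\ell$, it follows that $\chi=1$ or $\chi=\omega$. So $\chi(F)$ is $1$ or $2$. In both cases \eqref{eqES} shows that $T_2$ acts on the line as $3$, and therefore $T_2-3\in\fm$.
\end{proof}

\section{Modular Jacobian}\label{sMJ}

Throughout this section $\{p,q\}=\{5,13\}$. The four cusps of $X_0(65)$ are rational, and $\cC$ is finite by the Manin--Drinfeld theorem. Let $w_p$ be the Atkin--Lehner involution at $p$, and let $c_p\in\cC$ be the class of $[\infty]-[w_p\infty]$. Write $\Phi(p)$ and $\Phi(p)'$ for the groups of geometric components of $J$ and $J'$ at $p$. The following facts are classical (see \cite[p.~214]{Ogg} and \cite[Appendix]{Mazur}), and we recall how they are computed.

\begin{prop}\label{propRed}
Both $J$ and $J'$ have toric reduction at $5$ and $13$. Moreover:
\begin{itemize}
\item[(i)] $\#\Phi(5)=\#\Phi(13)'=42$ and $\#\Phi(13)=\#\Phi(5)'=6$.
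\item[(ii)] The image of $c_5$ in $\Phi(5)$ has order $14$, and the image of $c_{13}$ in $\Phi(13)$ has order $6$. The image of $c_p$ in $\Phi(q)$ is zero.
\end{itemize}
\end{prop}
\begin{proof}
By \cite[VI.6.9]{DR}, the geometric fibre of $X_0(65)$ at $p$ consists of two copies of $X_0(q)\cong\mathbb{P}^1$. They cross at the supersingular points $(E,C)$, where $C\subset E$ has order $q$, and such a crossing has thickness $\frac12\#\Aut(E,C)$. The cusps reduce to smooth points. The involution $w_p$ exchanges the two components, while $w_q$ preserves each of them.

For $p=5$ and $p=13$ there is a single supersingular curve $E$. If $p=13$, then $\Aut(E)=\{\pm1\}$, and $E$ has six subgroups of order $5$. If $p=5$, then $\Aut(E)/\{\pm1\}$ has order $3$. Since $13\equiv1\pmod 3$, it fixes exactly two of the fourteen subgroups of order $13$. So the thicknesses $(e_i)$ are
\[
(1,1,1,1,3,3)\ \text{ for }p=5,\qquad(1,1,1,1,1,1)\ \text{ for }p=13.
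\]
By the Cherednik--Drinfeld theorem, in the form given in \cite[\S4]{RibetLL}, $X^{65}$ has a semistable fibre at $p$ with two rational components for each supersingular curve in characteristic $q$. Its crossings correspond to the supersingular pairs $(E,C)$ in characteristic $q$ with $\#C=p$, and again have thickness $\frac12\#\Aut(E,C)$. Thus $X^{65}$ has the same two configurations, with $5$ and $13$ interchanged. All components are rational, so all four reductions are toric.

By Raynaud's theorem \cite[\S9.6]{NM}, the component group is the group of degree zero divisor classes on the graph in which two vertices $u,u'$ are joined by paths of lengths $e_i$. Its order is the number of spanning trees, $\prod e_i\cdot\sum e_i^{-1}$, which gives (i). The class $c_p$ specializes to $\pm(u-u')$ at $p$, and to $0$ at $q$. An integer-valued function on the vertices has divisor supported on $\{u,u'\}$ exactly when it is linear along each path. Its slopes are then $k/e_i$, where $k$ can be any multiple of $\lcm(e_i)$. Hence $u-u'$ has order $\lcm(e_i)\cdot\sum e_i^{-1}$, which gives (ii).
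\end{proof}

For each $p\in\{5,13\}$, fix an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$ and a finite unramified extension of $\Q_p$ over which the reductions of $J$ and $J'$ are split. Section \ref{sNM} applies over this field. Let $J^t_p\subset J_\odd$ be the group of toric points of odd order. It is an $R$-submodule, though it need not be stable under $G_\Q$.

\begin{prop}\label{propTrans}
Let $(\ell,p,q)$ be $(7,5,13)$ or $(3,13,5)$. Then $\cC_\ell$ has order $\ell$, and
\[
J[\fm_\ell]\cap J^t_q=\cC_\ell,\qquad J[\fm_\ell]\cap J^t_5\cap J^t_{13}=0.
\]
\end{prop}
\begin{proof}
Let $c$ be the $\ell$-primary component of $c_p$. By Proposition \ref{propRed}(ii) and Lemma \ref{lemToric}, we have $c\in J^t_q$ and $c\notin J^t_p$. In particular $c\neq0$. Since $\cC_\ell$ embeds in $J(\F_2)$, it follows from \eqref{eqES} that $\cC_\ell=\langle c\rangle$ has order $\ell$. Since $Fc=c$, it also follows that $T_2c=3c$. Thus $\cC_\ell\subset J[\fm_\ell]\cap J^t_q$.

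Let $\eta:J\to J$ be the isogeny attached to $\fm_\ell$ by Lemma \ref{lemPrincipal}, and apply Lemma \ref{lemCount} to $\eta$ at $q$. The component groups cancel, and taking odd parts gives
\[
\bigl(\#(J[\fm_\ell]\cap J^t_q)\bigr)^2=\#J[\fm_\ell]=\ell^2.
\]
Hence $J[\fm_\ell]\cap J^t_q=\cC_\ell$. This group meets $J^t_p$ trivially, because $c\notin J^t_p$.
\end{proof}

Ribet isogenies exist by \cite{RibetIsogeny}, so the next statement completes the proof of Theorem \ref{thmIntro}.

\begin{thm}\label{thmMain}
Let $\pi:J\to J'$ be a Ribet isogeny for which $H=\ker(\pi)_\odd$ has the least possible order. Then $H=\cC_7$.
\end{thm}
\begin{proof}
The group $H$ is $G_\Q$-stable, hence an $R$-module. It contains no $J[\fm]$. Indeed, if it contained $J[\fm]=\ker(\eta)_\odd$, then $2^n\pi$ would kill $\ker(\eta)$ for large $n$. We could then write $2^n\pi=\pi'\circ\eta$, where $\pi'$ is a Ribet isogeny whose degree has smaller odd part.

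Let $S\cong R/\fm$ be a simple submodule of $H$. Then $S\subset H\cap J[\fm]\subsetneq J[\fm]$. Since $J[\fm]$ is two-dimensional, $S=H\cap J[\fm]$. This line is $G_\Q$-stable, so $\fm$ is $\fm_3$ or $\fm_7$ by Lemma \ref{lemLine}. A finite $R$-module of order divisible by a prime $\ell$ has a simple submodule killed by $\ell$. We have therefore shown:
\begin{itemize}
\item[$(*)$] If a prime $\ell$ divides the order of an $R$-submodule $M\subset H$, then $\ell\in\{3,7\}$ and $0\neq H\cap J[\fm_\ell]\subset M$.
\end{itemize}

Put $h=\#H$ and $h_p=\#(H\cap J^t_p)$. Apply Lemma \ref{lemCount} to $\pi$ at $5$ and at $13$, and take odd parts. By Proposition \ref{propRed}(i), we get $3h=21h_5^2$ and $21h=3h_{13}^2$. Equivalently,
\[
h=7h_5^2,\qquad h_{13}=7h_5.
\]
Suppose that a prime $\ell$ divides $h_5$. Then it also divides $h_{13}$. By $(*)$, applied to $H\cap J^t_5$ and to $H\cap J^t_{13}$, the non-zero group $H\cap J[\fm_\ell]$ lies in $J^t_5\cap J^t_{13}$. This contradicts Proposition \ref{propTrans}.

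Hence $h_5=1$ and $h=h_{13}=7$. So $H$ has order $7$ and lies in $J^t_{13}$, and by $(*)$ it lies in $J[\fm_7]$. Proposition \ref{propTrans} now gives $H=\cC_7$.
\end{proof}

\begin{rem}\label{remTwo}
Let $\T\subset\End(J)$ be the full Hecke algebra. The isogeny in \cite{KP18} is $\T$-equivariant, and its whole kernel is supported on Eisenstein maximal ideals, that is, on ideals containing $T_r-r-1$ for all primes $r\nmid65$. Both properties are easy to recover.

A $\T$-equivariant Ribet isogeny exists \cite[Cor.~2.4]{Helm}, and the passage from $\pi$ to $\pi'$ above preserves equivariance. So the proof is unchanged if we minimize over equivariant isogenies only.

Each $T_r-r-1$ kills $\cC$, and $\cC_2\neq0$ by Proposition \ref{propRed}(ii). It therefore suffices to see that $\T$ has only one maximal ideal above $2$. The ring $\T$ has rank $5$, so it is an order in $R\otimes\Q$, and $\T[\frac12]=R$. Thus the three irreducible components of $\Spec(\T)$ are disjoint away from $2$. Each has exactly one point above $2$, since $2$ ramifies in $\Q(\sqrt2)$ and $\Q(\sqrt3)$. These three points coincide, because $\Spec(\T)$ is connected. Connectedness follows by Mazur's argument \cite[Ch.~II, \S10]{Mazur}: all forms of level $65$ are new, so the Rosati involution fixes $\T$ pointwise, and a non-trivial idempotent would split the Jacobian $J$ as a principally polarized abelian variety.
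\end{rem}

\begin{rem}
The proof of Theorem \ref{thmMain} uses nothing about $J'$ beyond its isogeny class and the odd parts of the orders of two component groups. It applies to any abelian variety $\Q$-isogenous to $J$ for which these odd parts are $3$ at the prime $5$ and $21$ at the prime $13$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BL}
S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

\bibitem{NM}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer-Verlag, 1990.

\bibitem{BK}
A.~Brumer and K.~Kramer, \emph{Non-existence of certain semistable abelian varieties}, Manuscripta Math. \textbf{106} (2001), 291--304.

\bibitem{Calegari}
F.~Calegari, \emph{Semistable abelian varieties over $\Q$}, Manuscripta Math. \textbf{113} (2004), 507--529.

\bibitem{DR}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math., vol.~349, Springer, 1973, pp.~143--316.

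\bibitem{FC}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer-Verlag, 1990.

\bibitem{GM}
J.~Gonz\'alez and S.~Molina, \emph{The kernel of Ribet's isogeny for genus three Shimura curves}, J. Math. Soc. Japan \textbf{68} (2016), 609--635.

\bibitem{GoRo}
J.~Gonz\'alez and V.~Rotger, \emph{Equations of Shimura curves of genus two}, Int. Math. Res. Not. (2004), no.~14, 661--674.

\bibitem{Helm}
D.~Helm, \emph{On maps between modular Jacobians and Jacobians of Shimura curves}, Israel J. Math. \textbf{160} (2007), 61--117.

\bibitem{KP18}
K.~Klosin and M.~Papikian, \emph{On Ribet's isogeny for $J_0(65)$}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3307--3320; arXiv:1706.08228.

\bibitem{KP20}
K.~Klosin and M.~Papikian, \emph{Galois extensions and a conjecture of Ogg}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1812.05993.

\bibitem{LMFDB}
The LMFDB Collaboration, \emph{The $L$-functions and modular forms database}, \texttt{www.lmfdb.org}.

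\bibitem{Mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, with an appendix by B.~Mazur and M.~Rapoport, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47} (1977), 33--186.

\bibitem{Ogg}
A.~Ogg, \emph{Mauvaise r\'eduction des courbes de Shimura}, S\'eminaire de th\'eorie des nombres, Paris 1983--84, Progr. Math., vol.~59, Birkh\"auser, 1985, pp.~199--217.

\bibitem{PapikianJL}
M.~Papikian, \emph{On Jacquet--Langlands isogeny over function fields}, J. Number Theory \textbf{131} (2011), 1149--1175.

\bibitem{PR}
M.~Papikian and J.~Rabinoff, \emph{Optimal quotients of Jacobians with toric reduction and component groups}, Canad. J. Math. \textbf{68} (2016); arXiv:1212.3574.

\bibitem{RibetIsogeny}
K.~Ribet, \emph{Sur les vari\'et\'es ab\'eliennes \`a multiplications r\'eelles}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{291} (1980), A121--A123.

\bibitem{RibetLL}
K.~Ribet, \emph{On modular representations of $\Gal(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

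\bibitem{RibetImages}
K.~Ribet, \emph{Images of semistable Galois representations}, Pacific J. Math. \textbf{181} (1997), no.~3, 277--297.

\bibitem{Serre}
J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{TO}
J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 1--21.

\bibitem{Yoo}
H.~Yoo, \emph{Rational torsion points on Jacobians of Shimura curves}, Bull. Lond. Math. Soc. \textbf{48} (2016), 163--171.

\end{thebibliography}

\end{document}
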